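# One inequality for the spectral radius of a truncated Haar unitary matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three limit theorems of Gui and Qi for the spectral radius of a truncated Haar unitary matrix, with their original normalizing constants. All three follow by substitution into one explicit inequality, valid for every matrix size and every truncation. The inequality uses only the eigenvalue density, a coin-tossing identity, Chebyshev's inequality and the geometric series. It also gives the Gumbel limit in the remaining regimes, and an approximation of the distribution function that is uniform in the number of deleted rows.

## 1. Introduction

Let $n=p+k$ with $p,k\ge1$, and let $z_1,\dots,z_p$ be the eigenvalues of the upper left $p\times p$ block of an $n\times n$ Haar unitary matrix. Życzkowski and Sommers [9] showed that their joint density on $\{|z_1|<1,\dots,|z_p|<1\}$ is proportional to

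$$
\prod_{i<j}|z_i-z_j|^2\prod_{j=1}^p(1-|z_j|^2)^{k-1}. \tag{1}
$$

This is the only fact about random matrices that we use. Put $R=\max_j|z_j|$. In limit statements, $n\to\infty$ and the other parameters may depend on $n$.

**Theorem 1** (Gui–Qi [2], Jiang–Qi [3]). *Fix $x\in\mathbb R$.*

**(a)** *Suppose that $p\to\infty$ and $k/(\log n)^3\to\infty$. Put*

$$
c=\sqrt{\frac{p-1}{n-1}},\quad L=\log\frac{n(p-1)}{k},\quad B=\frac{\sqrt k}{2(n-1)\sqrt L},\quad A=c+B\big(L-\log(\sqrt{2\pi}\,L)\big).
$$

*Then $\mathbb P(R\le A+Bx)\to\exp(-e^{-x})$.*

**(b)** *Suppose that $k\to\infty$ and $k=o(\log n)$. Define $a$, $A$ and $B$ by*

$$
\frac1{(k-1)!}\int_0^a u^{k-1}e^{-u}\,du=\frac kn,\qquad A=\sqrt{1-\frac an},\qquad B=\frac a{2nk}.
$$

*Then $\mathbb P(R\le A+Bx)\to\exp(-e^{-x})$.*

**(c)** *Suppose that $k$ is fixed, and put $B=((k+1)!)^{1/k}/(2n^{1+1/k})$. Then $\mathbb P(R\le 1+Bx)$ tends to $\exp(-|x|^k)$ if $x<0$, and equals $1$ if $x\ge0$.*

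The constants in (a) are those of [2, 3], rewritten using $1-c^2=k/(n-1)$. Part (a) contains both cases of [2, Theorem 2], namely $p\to\infty$ with $p=o(n)$, and $k/(\log n)^3\to\infty$ with $k=o(n)$. It also contains the case of [3], where $p/n$ stays away from $0$ and $1$. This combined formulation appears in [7]. Parts (b) and (c) are Theorems 3 and 4 of [2].

### Earlier proofs

The known proofs approximate many beta tail probabilities individually and then sum the approximations. The method changes with the regime.

- Gui and Qi [2] use seven preliminary lemmas. These include Reiss's Edgeworth expansion for order statistics [8], a moderate deviation estimate, and a lemma from [3] on sums of Gaussian tails. The sum is cut off differently in each of four regimes.
- Miao and Qi [7] proved the conjecture of [2] that the limit is also Gumbel for $k$ between $\log n$ and $(\log n)^3$. Their proof covers $k\to\infty$ with $k(\log n)^3=o(n)$. It uses Temme's uniform expansion of the incomplete gamma function.
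- Ma and Meng [6] recently stated one normalization of $R$ for all regimes. For its proof they refer to their analysis of the rightmost eigenvalue, which treats three regimes separately and uses a Cramér-type moderate deviation theorem.

Rates of convergence of $R$ to the Gumbel law are studied in [5].

### What is new

We sum the tail probabilities exactly before making any approximation. This leads to the following inequality. For $0<s<k/n$, write

$$
t=1-s,\qquad
\lambda(s)=\binom n{k+1}\frac{s^k\,t^{p+1}}{(1-ns/k)^2},\qquad
\varepsilon(s)=\frac{nst}{(k-ns)^2}.
$$

**Theorem 2.** *For all $p,k\ge1$ and all $s\in(0,k/n)$ with $\varepsilon(s)<1$,*

$$
\big(1-6\varepsilon(s)\big)\,\lambda(s)\ \le\ -\log\mathbb P(R^2\le 1-s)\ \le\ \frac{\lambda(s)}{1-\varepsilon(s)}.
$$

Theorem 2 and the resulting proof of Theorem 1 are the main contribution, and Sections 2 and 3 contain the whole argument. It needs no cutoff of a sum, no Edgeworth expansion, no moderate deviation theorem and no uniform special-function asymptotics. The regimes enter only when the explicit functions $\lambda$ and $\varepsilon$ are evaluated at the prescribed constants.

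Section 4 is not needed for Theorem 1. It reproves the Gui–Qi conjecture and gives an error bound that is uniform in $k$. I have not found that bound, or Theorem 2, in the literature.

Several ingredients are classical. The product formula in Step 1 is Kostlan's argument [4], applied to this ensemble in [3]. Step 3 is an analogue, for the mean excess of a binomial variable, of Bahadur's geometric-series estimate for its tail [1]. The function $\lambda$ is a finite-$n$ counterpart of the expressions that define the centering constants in [6, 7].

## 2. Proof of Theorem 2

Toss independent coins with probability $s$ of heads, and let $X_m$ be the number of heads in the first $m$ tosses. Put

$$
q_m=\mathbb P(X_m\ge k),\qquad S=\sum_{m=k}^{n-1}q_m .
$$

**Step 1: reduction to $S$.** The first product in (1) is $|\det(z_i^{j-1})|^2$. Expand the determinant and its conjugate, and integrate (1) over $\{\max_i|z_i|^2\le t\}$. The angular integrals kill all terms coming from two different permutations. What remains is

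$$
p!\,\pi^p\prod_{j=1}^p\int_0^t u^{j-1}(1-u)^{k-1}\,du .
$$

Dividing by the value at $t=1$ and substituting $u\mapsto1-u$ gives

$$
\mathbb P(R^2\le t)=\prod_{j=1}^p\mathbb P\big(\mathrm{Beta}(k,j)>s\big).
$$

Now $\mathrm{Beta}(k,j)$ is the law of the $k$th smallest of $m=k+j-1$ independent uniform variables on $[0,1]$. This order statistic exceeds $s$ exactly when fewer than $k$ of the variables lie in $[0,s]$. Hence

$$
\mathbb P(R^2\le t)=\prod_{m=k}^{n-1}(1-q_m).
$$

By Chebyshev's inequality, $q_m\le\mathbb P(X_n\ge k)\le\varepsilon$. Since $q\le-\log(1-q)\le q/(1-q)$ for $0\le q<1$, we obtain

$$
S\le-\log\mathbb P(R^2\le t)\le\frac S{1-\varepsilon}. \tag{2}
$$

**Step 2: an exact formula for $S$.** The variable $(X_n-k)_+$ counts the heads among the first $n$ tosses that come after the $k$th head. Toss $m+1$ is such a head exactly when it is a head and $X_m\ge k$. This event has probability $sq_m$. Writing $b_i=\mathbb P(X_n=i)$, we get

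$$
sS=\mathbb E(X_n-k)_+=\sum_{j\ge0}(j+1)\,b_{k+1+j}. \tag{3}
$$

**Step 3: comparison with a geometric series.** Put $\rho=ps/(kt)$ and $h=1/p+1/k$. Direct substitution gives

$$
1-\rho=\frac{k-ns}{kt}>0,\qquad \frac{b_{k+1}}{s(1-\rho)^2}=\lambda,\qquad \frac{h\rho}{(1-\rho)^2}=\varepsilon. \tag{4}
$$

Multiplying ratios of consecutive binomial probabilities, we have for every $j\ge0$

$$
b_{k+1+j}=b_{k+1}\,\rho^j\,\theta_j,\qquad \theta_j=\prod_{i=1}^j\frac{(1-i/p)_+}{1+(i+1)/k}.
$$

The $i$th factor lies in $[0,1]$ and is at least $1-i/p-(i+1)/k\ge1-2hi$. Since $\prod x_i\ge1-\sum(1-x_i)$ for $x_i\in[0,1]$,

$$
1\ge\theta_j\ge1-hj(j+1)\ge 1-hj(j+2).
$$

Insert these bounds into (3), and use

$$
\sum_{j\ge0}(j+1)\rho^j=\frac1{(1-\rho)^2},\qquad \sum_{j\ge0}j(j+1)(j+2)\rho^j=\frac{6\rho}{(1-\rho)^4}.
$$

By (4), the result is $(1-6\varepsilon)\lambda\le S\le\lambda$. Together with (2), this proves Theorem 2. ∎

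## 3. Proof of Theorem 1

Let $r=r_n$ and $s=1-r^2$, and suppose that $r>0$ and $0<s<k/n$ for large $n$. Theorem 2 gives

$$
\varepsilon(s)\to0\ \text{ and }\ \lambda(s)\to\ell\quad\Longrightarrow\quad\mathbb P(R\le r)\to e^{-\ell}. \tag{5}
$$

It remains to substitute the three values of $r$.

### Parts (b) and (c)

Suppose that $k^2=o(n)$ and $0<ns=o(k)$. Then $\varepsilon\to0$ and $\binom n{k+1}\sim n^{k+1}/(k+1)!$. Also $t^{p+1}=\exp(-ns+O(ks+ns^2))\sim e^{-ns}$. Therefore

$$
\lambda\sim\frac{n\,(ns)^ke^{-ns}}{(k+1)!}. \tag{6}
$$

**(c)** The case $x\ge0$ holds because $R\le1$. For $x<0$ and $r=1+Bx$,

$$
ns\sim2nB|x|=|x|\big((k+1)!/n\big)^{1/k}\to0 .
$$

So (6) gives $\lambda\to|x|^k$, and (5) applies.

**(b)** The equation for $a$ reads $G(a)=k/n$, where $G$ is the increasing function

$$
G(y)=\frac1{(k-1)!}\int_0^yu^{k-1}e^{-u}\,du=e^{-y}\sum_{j\ge k}\frac{y^j}{j!}.
$$

Fix $\delta\in(0,1)$. Keeping only the first term and using $k!\le k^k$ gives $G(\delta k)\ge(\delta/e)^k=n^{-o(1)}$. This exceeds $k/n$ for large $n$, so $a=o(k)$.

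At $y=a$, consecutive terms of the series have ratio at most $a/k\to0$. Hence $e^{-a}a^k/k!\sim k/n$.

For $r=A+Bx$ we have $s=a/n-Bx(2A+Bx)$, where $A\to1$ and $B\to0$. Thus

$$
ns=a\Big(1-\frac{x+o(1)}k\Big)=a+o(1).
$$

So (6) gives $\lambda\sim e^{-x}\,n\,a^ke^{-a}/(k+1)!\to e^{-x}$, and (5) applies.

### Part (a)

Put $v=pk/n$, so that $\frac12\min(p,k)\le v\le\min(p,k)$. In terms of $d=k-ns=nt-p$, the definition of $\lambda$ reads

$$
\lambda=\beta\,\Big(1-\frac dk\Big)^k\Big(1+\frac dp\Big)^p\frac{p\,k^2\,t}{(k+1)\,d^2},\qquad \beta=\binom nk\frac{k^kp^p}{n^n}. \tag{7}
$$

By Stirling's formula, $\beta\sim(2\pi v)^{-1/2}$.

We have $L\ge\log(p-1)\to\infty$. Also $L\le\log(2p)$ when $p\le k$, and $L\le2\log n$ always. The hypotheses of (a) therefore give $L^3=o(v)$.

Write

$$
r=A+Bx=c+\frac{w\sqrt k}{2(n-1)},\qquad w=\frac{L-\log(\sqrt{2\pi}\,L)+x}{\sqrt L}.
$$

Then $w\sim\sqrt L$ and

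$$
\frac{w^2}2=\frac L2-\log(\sqrt{2\pi}\,L)+x+o(1). \tag{8}
$$

Squaring $r$ gives

$$
d=nr^2-p=-\frac k{n-1}+w\sqrt v\,\big(1+O(1/p)\big)+\frac{nkw^2}{4(n-1)^2}=w\sqrt v+O(L).
$$

Since $L^3=o(v)$, it follows that

$$
d\sim\sqrt{Lv}=o(v),\qquad \frac{d^2}v=w^2+o(1),\qquad \frac{d^3}{v^2}\to0 .
$$

In particular $0<d<k$ for large $n$, which means $0<s<k/n$. Moreover $s\sim k/n$ and $t\sim p/n$, so $\varepsilon\sim v/d^2\sim1/L\to0$. By Taylor's formula,

$$
k\log\Big(1-\frac dk\Big)+p\log\Big(1+\frac dp\Big)=-\frac{d^2}{2v}+O\Big(\frac{d^3}{v^2}\Big)=-\frac{w^2}2+o(1).
$$

The last factor of $\lambda$ in (7) is asymptotic to $pv/d^2\sim p/L$, and $p/\sqrt v=\sqrt{np/k}\sim e^{L/2}$. Hence, by (8),

$$
\lambda\sim\frac{e^{L/2-w^2/2}}{\sqrt{2\pi}\,L}\to e^{-x}.
$$

Now (5) completes the proof of Theorem 1. ∎

## 4. All truncations at once

By (4), $\lambda(s)$ is a constant multiple of $s^kt^{p-1}(1-\rho)^{-2}$. Both $s^kt^{p-1}$ and $\rho$ increase on $(0,k/n)$, so $\lambda$ increases continuously from $0$ to $\infty$ there. Let $s_0$ be the unique solution of $\lambda(s_0)=1$, and put $t_0=1-s_0$ and $d_0=k-ns_0$.

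**Theorem 3.**

**(i)** *There is an absolute constant $C$ such that, for all $p\ge2$ and $k\ge1$,*

$$
\sup_{0<s<k/n}\big|\mathbb P(R^2\le1-s)-e^{-\lambda(s)}\big|\le\frac C{\log p}.
$$

**(ii)** *If $p\to\infty$ and $k\to\infty$, at any rates, then for every $x\in\mathbb R$,*

$$
\mathbb P\Big(R\le\sqrt{t_0}\,\Big(1+\frac{s_0\,x}{2d_0}\Big)\Big)\to\exp(-e^{-x}).
$$

Part (ii) includes the conjecture of [2], first proved in [7] with differently defined constants.

**Proof.** We first bound the factors of (7) from below. Stirling's formula gives $\beta\ge c_1v^{-1/2}\ge c_1p^{-1/2}$ for all $p,k\ge1$, with an absolute constant $c_1>0$. From $\log(1+u)\ge u/(1+u)$ and $kt-ps=d$,

$$
k\log\Big(1-\frac dk\Big)+p\log\Big(1+\frac dp\Big)\ge-\frac{kd}{ns}+\frac{pd}{nt}=-\frac1\varepsilon .
$$

Since $k>ns$, the last factor is at least $p\varepsilon/2\ge pe^{-1/\varepsilon}/2$. Thus $\lambda\ge\frac12c_1\sqrt p\,e^{-2/\varepsilon}$. Consequently there is an absolute $p_0$ such that, for $p\ge p_0$,

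$$
\lambda(s)\le\log p\quad\Longrightarrow\quad\varepsilon(s)\le\frac8{\log p}\le\frac1{12}. \tag{9}
$$

**(i)** By enlarging $C$ we may assume $p\ge p_0$. Put $H=-\log\mathbb P(R^2\le1-s)$. If $\lambda\le\log p$, then Theorem 2 and (9) give $|H-\lambda|\le6\varepsilon\lambda\le\lambda/2$. Therefore

$$
|e^{-H}-e^{-\lambda}|\le6\varepsilon\lambda e^{-\lambda/2}\le\frac{48}{\log p}.
$$

At the point where $\lambda=\log p$, both $e^{-H}$ and $e^{-\lambda}$ are at most $p^{-1/2}$. Both decrease in $s$, so beyond that point they differ by at most $p^{-1/2}$.

**(ii)** By (9), $\varepsilon_0:=\varepsilon(s_0)\to0$. Also $v\to\infty$ and

$$
\varepsilon_0d_0^2=ns_0t_0\ge(1-d_0/k)\,v .
$$

So $d_0$ has no bounded subsequence, that is, $d_0\to\infty$.

Let $r$ be the threshold in (ii), and put $y=x+s_0x^2/(4d_0)$, so that $y\to x$. For $s=1-r^2$ we have exactly

$$
s=s_0\Big(1-\frac{t_0y}{d_0}\Big),\qquad t=t_0\Big(1+\frac{s_0y}{d_0}\Big),\qquad d=d_0(1+\varepsilon_0y).
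$$

Hence $0<s<k/n$ for large $n$, and $\varepsilon(s)\sim\varepsilon_0\to0$. Since $\lambda(s_0)=1$,

$$
\log\lambda(s)=k\log\Big(1-\frac{t_0y}{d_0}\Big)+(p+1)\log\Big(1+\frac{s_0y}{d_0}\Big)-2\log(1+\varepsilon_0y).
$$

Expand the logarithms, using

$$
kt_0-ps_0=d_0,\qquad kt_0^2+ps_0^2=ns_0t_0+d_0(t_0-s_0)\le\varepsilon_0d_0^2+d_0 .
$$

This gives $\log\lambda(s)=-y+O(\varepsilon_0+1/d_0)\to-x$, and (5) applies. ∎
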